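# Logarithmic relaxation and aging in the transverse Ising spin glass without a scaling hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-dependent susceptibility of the nearest-neighbour Gaussian Ising spin glass in a transverse field $\Gamma$ is studied at very low temperature $T$, in any dimension $d$. Its logarithmic relaxation has so far been derived from the scaling assumptions of the quantum droplet model. Here logarithmic bounds are proved without them, uniformly in the volume. For the microscopic Hamiltonian, the smoothed susceptibility at time $t$ falls short of equilibrium by at least $c[\ln(1/g)/\ln t]^{(d-1)/2}$, where $g=\max(T,\Gamma)$. This holds up to times exponentially large in a power of $1/g$. For the zero-temperature tunnelling kinetics of all droplets, with their interactions, we bound the aging of the $ac$ absorption at arbitrarily long times. Its third frequency moment relaxes at least as fast as a power of $1/\ln t$ after any quench, and no faster than another such power after weak-field quenches.

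## 1 Introduction

Spin glasses continue to relax on every accessible time scale, and their $ac$ susceptibility drifts with the age of the sample [1]. In magnets such as ${\rm LiHo}_x{\rm Y}_{1-x}{\rm F}_4$, a transverse field allows this relaxation to proceed by tunnelling [2]. Quantum aging has been analysed in mean-field models [3], and small gaps of short-range models have been studied numerically [4]. The analytical description of the short-range case is still the phenomenological droplet theory [5–7].

That theory makes two assumptions. Droplets of linear size $L$ have a density of states at zero energy proportional to $L^{-\theta}$, with $\theta\le(d-1)/2$, and they tunnel at the rate $\Gamma_0e^{-\sigma L^d}$. The size reached at time $t$, and the part of the susceptibility that has not yet responded, are then

$$L(t)\sim\left[\sigma^{-1}\ln(\Gamma_0t)\right]^{1/d},\qquad \chi_{\rm eq}-\chi(t)\sim\left[\sigma^{-1}\ln(\Gamma_0t)\right]^{-\theta/d}.\tag{1}$$

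Busiello, Saburova and Sushkova [8] used these assumptions to compute $\chi'(\omega,t)$ for independent droplets without a bath. They concluded that the relaxation is approximately logarithmic and depends weakly on the tunnelling rate. They also noted that their expression shows no continuing slow decay at long times.

Rigorous results fall well short of (1). Lower bounds on disorder-averaged relaxation come from rare regions [9]. A rare region of $M$ spins has probability $e^{-CM}$, so for tunnelling it yields only a power of $t$. Slow mixing is also known for specially arranged couplings [10]. Newman and Stein [11] constructed a zero-temperature dynamics of multi-spin flips. They showed that the energies of $M$-flip stable states approach the ground-state energy as $M\to\infty$. The closest static result is due to Chatterjee [12], who proved that the mean critical droplet in a classical box of side $L$ has at least $cL$ spins. Further results on critical droplets are given in [13]. We know of no proof of a logarithmic lower bound on the relaxation of this model, classical or quantum.

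We prove two such bounds. The first concerns the linear response defined in [8], evaluated for the full quantum Hamiltonian. The second concerns aging after a finite quench. It keeps the exponential tunnelling rate as the definition of the kinetics, and comes with a logarithmic upper bound. Neither result assumes a scaling form, a growth law, independent droplets or spin-glass order.

Several tools are borrowed. The use of gauge symmetry to force large droplets is Chatterjee's [12]. The Gaussian rotation is that of Maurey and Pisier [14], and Lemma 1 is a variant of the isolation lemma [15]. The trace estimate in Section 3 is in the spirit of Fröhlich and Lieb [16], and its use follows the bottleneck method [17]. Narrow avoided crossings between distant minima are familiar from quantum annealing [18].

Section 2 defines the model and establishes two facts about its low-lying states. Section 3 treats linear response and Section 4 treats aging. Section 5 discusses the results and their limits.

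## 2 The model and Hamiltonian

Let $\Lambda\subset\mathbb Z^d$ be a cube, with all spins outside it fixed at $+1$. We set $\hbar=k_B=1$, $\beta=1/T$, and

$$\mathcal H=-\sum_eJ_eZ_e-\Gamma\sum_{x\in\Lambda}X_x+\sum_{x\in\Lambda}(\mathcal K_x+Z_x\mathcal A_x).\tag{2}$$

Here $X_x,Z_x$ are Pauli matrices, and $Z_e=Z_xZ_y$ for a nearest-neighbour bond $e=\{x,y\}$ meeting $\Lambda$. The $J_e$ are independent standard Gaussian variables.

The nonrandom Hermitian operators $\mathcal K_x,\mathcal A_x$ act on a bath attached to $x$, of any finite dimension, and may vanish. We require that some unitary on each bath preserve $\mathcal K_x$ and reverse the sign of $\mathcal A_x$.

Disorder averages are written $\mathbb E$ and thermal averages $\langle\cdot\rangle$. Positive constants $c,C$ may change from line to line. Until Section 4 they depend only on $d$.

For a classical configuration $s$, put $s_e=s_xs_y$ and $U(s)=-\sum_eJ_es_e$. Let $s^D$ be $s$ with the spins in $D$ reversed, and let $\partial D$ be the set of bonds with exactly one end in $D$. The reversal costs

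$$\epsilon_D(s)=U(s^D)-U(s)=2\sum_{e\in\partial D}J_es_e.\tag{3}$$

Reversing the spins in $D$ and applying the bath unitaries there has the same effect on (2) as replacing $J_e$ by $-J_e$ on $\partial D$. This *gauge transformation* preserves the law of the disorder.

**Near degeneracies.** Let $\mathcal E$ be a set of $N$ bonds. Consider a function of finitely many spins,

$$F(s)=-\sum_{e\in\mathcal E}J_es_e+G(s),\tag{4}$$

where $G$ does not depend on the couplings in $\mathcal E$. The *pattern* of $s$ is $(s_e)_{e\in\mathcal E}$. We call $s$, and its pattern, *$u$-low* if $F(s)\le\min F+u$.

A *$k$-ladder of height $u$* consists of $u$-low configurations $s^0,\dots,s^k$ and bonds $e_1,\dots,e_k\in\mathcal E$ such that

$$s^0_{e_i}=\dots=s^{i-1}_{e_i}\ne s^i_{e_i},\qquad i=1,\dots,k.$$

Two different low patterns give a 1-ladder. Three give a 2-ladder: choose $e_2$ where they do not all agree, and take for $s^0,s^1$ the two that agree there.

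**Lemma 1.** *A $k$-ladder of height $u$ exists with probability at most $(Nu)^k$.*

*Proof.* Fix the bonds $e_i$, which must be distinct, and the signs $b_i=s^0_{e_i}$. Let $F_i^\pm$ be the minimum of $F$ subject to $s_{e_i}=\pm1$ and $s_{e_j}=b_j$ for all $j>i$. The configurations $s^0$ and $s^i$ show that $|F_i^+-F_i^-|\le u$.

The difference $F_i^+-F_i^-$ equals $-2J_{e_i}$ plus a quantity that does not involve $J_{e_j}$ for $j\ge i$. So $J_{e_i}$ must lie in an interval of length $u$, which has probability at most $u/2$. Integrating over $J_{e_k},\dots,J_{e_1}$ in this order gives $(u/2)^k$. There are at most $(2N)^k$ choices of bonds and signs. ∎

**Large droplets.** Let $B_j=\{y:|y|_\infty\le j\}$. Fix an integer $r\ge12$, and put $B=B_{2r}$ and $n=|B|$. Let $\mathcal E$ consist of the $N\le dn$ bonds inside $B$. Suppose that $F$ is a function of the spins in $B$, and that $G$ involves only those in $B\setminus B_{2r-1}$. Set

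$$\eta=10^{-4}N^{-3},\qquad \ell=\eta/(16N).\tag{5}$$

If there are exactly two $2\eta$-low patterns, represent them by configurations with opposite spins at the origin, and let $D$ be the set where these differ. If there is only one, put $D=B$. Call the couplings *good* if there are at most two $2\eta$-low patterns and $|D|>r$. For good couplings, any two $2\eta$-low configurations with opposite spins at the origin differ at $|D|$ or more sites.

Now choose a shell $\Sigma=\partial B_j$ with $r\le j<2r$. Using independent standard Gaussians $J'_e$, rotate its couplings:

$$J_e(\varphi)=J_e\cos\varphi+J'_e\sin\varphi,\qquad e\in\Sigma.\tag{6}$$

All other couplings are left unchanged. For each $\varphi$, $J(\varphi)$ has the original law, and the derivatives $\dot J_e(\varphi)$, $e\in\Sigma$, are independent standard Gaussians, independent of $J(\varphi)$. Moreover, $J(\pi)$ is the gauge transform of $J(0)$ on $B_j$. Put $K=\sum_{e\in\Sigma}(|J_e|+|J'_e|)$.

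**Lemma 2.** *With probability at least $1/2$, we have $K\le8N$ and $J(\varphi)$ is good for every $\varphi$.*

*Proof.* Markov's inequality gives $\mathbb P(K>8N)\le1/5$. If $K\le8N$, then $F(s)-\min F$ changes by at most $\eta$ when $\varphi$ changes by at most $\ell$. Three $2\eta$-low patterns at some angle therefore give a 2-ladder of height $3\eta$ at a point of a grid of spacing $\ell$. By Lemma 1, this has probability at most

$$(101N/\eta)(3N\eta)^2<1/10.$$

Two $2\eta$-low patterns at $\varphi=0$ have probability at most $2N\eta<1/10$. Exclude these three events.

Suppose that $|D|\le r$ at some angle. Let $s,s'$ be $2\eta$-low configurations with the two patterns. The connected component $D_0$ of $D$ containing the origin lies in $B_{r-1}$. Since $s'_e=-s_e$ on $\partial D_0$, reversing $D_0$ changes $F(s)$ and $F(s')$ by opposite amounts. One of the reversed configurations is thus $2\eta$-low, and must carry the other pattern. Hence the two patterns differ only on $\partial D_0$, which is disjoint from $\Sigma$.

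The minima of $F$ over these two patterns therefore differ by a constant, at most $2\eta$, for all $\varphi$. Consider the set of angles at which one of them minimizes $F$. It is nonempty and closed. It is also open, because at such an angle both are $2\eta$-low, so every other pattern lies more than $2\eta$ above the minimum. The set therefore contains $\varphi=0$, a case we have excluded. ∎

## 3 Linear response

As in [8], the probing field is switched on at time zero and the response is computed with the equilibrium density matrix:

$$\chi(\omega,t)=\int_0^tR(u)e^{-i\omega u}du,\qquad R(u)=\frac i{|\Lambda|}\sum_{x,y\in\Lambda}\mathbb E\langle[Z_x(u),Z_y]\rangle.\tag{7}$$

To remove the switching oscillations, we average $\chi'(\omega',t')$ over real $\omega'$ with weight $\omega/[\pi(\omega^2+\omega'^2)]$, and over $t'>0$ with weight $e^{-t'/t}/t$. This gives

$$\bar\chi(\omega,t)=\int_0^\infty R(u)e^{-\nu u}du,\qquad \nu=\omega+1/t.\tag{8}$$

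Let $E_a$ and $p_a$ be the eigenvalues and Gibbs weights of $\mathcal H$. For a Hermitian operator $O$, define the spectral measure

$$S_O=\sum_{a,b}\frac{p_a+p_b}2\,\bigl|(O-\langle O\rangle)_{ab}\bigr|^2\,\delta_{E_b-E_a}.$$

Its mass is the variance of $O$, and its second moment is $\langle[\mathcal H,O]^\dagger[\mathcal H,O]\rangle$.

Write $(O;O')$ for the derivative of $\langle O\rangle$ under $\mathcal H\to\mathcal H-\lambda O'$, at $\lambda=0$. This is a symmetric nonnegative bilinear form, with

$$(O;O)=\int f\,dS_O,\qquad f(z)=\frac{2\tanh(\beta z/2)}z.$$

Terms with $x\ne y$ vanish on averaging, by gauge symmetry. The equilibrium susceptibility is therefore $\chi_{\rm eq}=|\Lambda|^{-1}\sum_x\mathbb E(Z_x;Z_x)$, and

$$\Delta(\nu)\equiv\chi_{\rm eq}-\bar\chi(\omega,t)=\frac1{|\Lambda|}\sum_x\mathbb E\Delta_x(\nu),\qquad \Delta_x(\nu)=\int\frac{\nu^2}{\nu^2+z^2}f(z)\,S_{Z_x}(dz).\tag{9}$$

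Every term is nonnegative and nondecreasing in $\nu$. We estimate the term of one site, taken as the origin, for which $B\subset\Lambda$. Write $m=\langle Z_0\rangle$ and $\chi_0=(Z_0;Z_0)$. Throughout this section,

$$g=\max(T,\Gamma)\ \text{is sufficiently small},\qquad n\le g^{-1/10}.\tag{10}$$

**Weight of the barrier.** Split $\mathcal H=\mathcal H_0+V$, where $V=-\Gamma\sum_{y\in B}X_y$. Then $\|V\|\le\Gamma n$, whatever the size of $\Lambda$. The operator $\mathcal H_0$ commutes with the projector $P_s$ onto each configuration $s$ of $B$. Define

$$F(s)=-T\ln{\rm Tr}(P_se^{-\beta\mathcal H_0}).$$

By the symmetry of the baths, this function has the form required in Lemma 2. The whole quantum exterior is contained in $G$.

Let $\mathcal W$ be the set of $\eta$-low configurations. Let $P_k$ project onto configurations at Hamming distance at least $k$ from $\mathcal W$. We claim that, for all couplings,

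$$\langle P_k\rangle\le g^{k/2},\qquad k\ge1.\tag{11}$$

It is enough to treat integers $k\le n$. Put $\tau=g^{-1/2}\le\beta$ and $p=\beta/\tau$. Let $\mathcal Z$ and $\mathcal Z_0$ be the partition functions of $\mathcal H$ and $\mathcal H_0$. Since ${\rm Tr}(Ve^{-\beta\mathcal H_0})=0$, the Peierls–Bogoliubov inequality gives $\mathcal Z\ge\mathcal Z_0$. Hölder's inequality for Schatten norms then gives

$$\langle P_k\rangle\le\mathcal Z^{-1/p}\|e^{-\tau\mathcal H/2}P_ke^{-\tau\mathcal H/2}\|_p\le\mathcal Z_0^{-1/p}\|P_ke^{-\tau\mathcal H}P_k\|_p.$$

Expand $e^{-\tau\mathcal H}$ in powers of $V$. The term of order $j$ is an integral of $\pm e^{-\tau_0\mathcal H_0}V\cdots Ve^{-\tau_j\mathcal H_0}$ over the simplex $\sum_i\tau_i=\tau$, of volume $\tau^j/j!$. Apply Hölder's inequality with exponents $\beta/\tau_i$. After division by $\mathcal Z_0^{1/p}$, this term is at most $v^j/j!$, where $v=\tau\Gamma n\le g^{2/5}$.

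If $j<2k$, no intermediate configuration can belong to $\mathcal W$, because each $V$ reverses one spin. Every exponential may then be restricted to the complement of $\mathcal W$. This gains a factor

$$(2^ne^{-\beta\eta})^{1/p}\le e^{-\tau\eta/2}\le g^n,$$

where we used $\eta\ge cg^{3/10}$. Summing over $j$ gives $\langle P_k\rangle\le e^v(g^n+v^{2k})$, which proves (11).

**Slow fluctuations.** Let $\mathcal G$ be the event that the couplings are good and $|m|\le1/2$. We next show that

$$\Delta_0(\nu)\ge\chi_0/4\quad\text{on }\mathcal G,\quad\text{whenever }\nu\ge g^{|D|/12}.\tag{12}$$

Let $\mathcal W_+=\{s\in\mathcal W:s_0=1\}$. Define a diagonal operator $Q$, equal to $1$ on configurations at distance less than $|D|/2$ from $\mathcal W_+$ and to $-1$ elsewhere. Goodness implies $Q=Z_0$ on $\mathcal W$. Thus $\langle(Z_0-Q)^2\rangle\le4g^{1/2}$ by (11).

A single flip changes $Q$ only between configurations at distance at least $|D|/2-1$ from $\mathcal W$. Also $[\mathcal H,Q]=[V,Q]$, and its norm is at most $2\Gamma n\le1$. By (11) and Chebyshev's inequality,

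$$S_Q(|z|>\nu)\le\nu^{-2}g^{|D|/4-1/2}\le g^{1/2}.$$

The map $O\mapsto S_O(|z|>\nu)^{1/2}$ is a seminorm, so $S_{Z_0}(|z|>\nu)\le9g^{1/2}$. The total mass of $S_{Z_0}$ is $1-m^2\ge3/4$. Hence more than half of it lies in $|z|\le\nu$. Since $f$ decreases with $|z|$, this interval carries at least half of $\chi_0$. Now (12) follows from (9).

We also need a crude bound on $\chi_0$. The second moment of $S_{Z_0}$ is $4\Gamma^2$, so $S_{Z_0}(|z|>4g)\le1/4$. Therefore

$$\chi_0\ge\tfrac12f(4g)\ge\frac1{5g}\qquad\text{if }|m|\le1/2.\tag{13}$$

**Weight of the slow fluctuations.** Perform the rotation (6) and work on the event of Lemma 2. Define

$$W(\varphi)=\sum_{e\in\Sigma}\dot J_eZ_e,\qquad w(\varphi)=\Bigl|\sum_{e\in\Sigma\cap\partial D}\dot J_es_e\Bigr|,$$

where $s$ is any $2\eta$-low configuration at the angle $\varphi$. If there are two low patterns, the values of $W$ on them differ by $2w$. If there is one, $w=0$. We claim that

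$$\int_0^{2\pi}\mathbf 1_{\mathcal G}\,\chi_0\,(1+2w)\,d\varphi\ge\frac14.\tag{14}$$

Gauge symmetry gives $m(\pi)=-m(0)$, so $m(\varphi_0)=0$ for some $\varphi_0\in[0,\pi]$. If $|m|\le1/2$ throughout $[\varphi_0,\varphi_0+\ell]$, then (14) follows from (13), because $\ell\ge cg^{2/5}$.

Otherwise there is an interval $I=[\varphi_0,\varphi_1]$, of length at most $\ell$, on which $|m|\le1/2$ and at whose end $|m(\varphi_1)|=1/2$. Since $\dot m=(Z_0;W)$, the Cauchy–Schwarz inequality gives

$$\frac14\le\int_I\chi_0\,d\varphi\int_I(W;W)\,d\varphi.\tag{15}$$

To bound the last factor, use

$$(W;W)=\frac d{d\varphi}\langle W\rangle-\langle\dot W\rangle,\qquad \|W\|,\ \|\dot W\|\le K.$$

Fix any $\varphi_*\in I$. Replacing $W$ at the two endpoints by $W(\varphi_*)$ costs at most $K\ell$. So does dropping the integral of $\langle\dot W\rangle$. A configuration that is $\eta$-low at an endpoint is $2\eta$-low at $\varphi_*$. By (11), all other configurations have total weight at most $g^{1/2}$ at that endpoint. Therefore

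$$\int_I(W;W)\,d\varphi\le2w(\varphi_*)+4Kg^{1/2}+2K\ell\le2w(\varphi_*)+1.$$

Since $\varphi_*$ is arbitrary, (15) implies (14).

Now average (14) over the disorder. Given $J(\varphi)$, the mean of $w$ is at most $|\Sigma\cap\partial D|^{1/2}$. Thus

$$\mathbb E\left[\mathbf 1_{\mathcal G}\,\chi_0\left(1+2|\Sigma\cap\partial D|^{1/2}\right)\right]\ge\frac1{16\pi}.$$

The $r$ available shells are disjoint, and $|\partial D|\le2d|D|$. The average of $|\Sigma\cap\partial D|^{1/2}$ over the shells is therefore at most $(2d|D|/r)^{1/2}$. Since $|D|>r$ on $\mathcal G$, we obtain

$$\mathbb E\left[\mathbf 1_{\mathcal G}\,\chi_0\sqrt{|D|}\right]\ge c\sqrt r.\tag{16}$$

This inequality replaces the scaling assumption on the density of droplet states.

**The susceptibility.** In (16), write

$$\sqrt{|D|}=\sqrt r+\int_r^n\mathbf 1_{|D|\ge y}\frac{dy}{2\sqrt y}$$

and apply (12) to each term. If the side of $\Lambda$ is at least $Cr$, at least half of its sites can serve as the origin. Summing over them gives

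$$c\sqrt r\le\sqrt r\,\Delta(g^{r/12})+\int_r^n\Delta(g^{y/12})\frac{dy}{2\sqrt y}.\tag{17}$$

By monotonicity, the right side is at most $\sqrt n\,\Delta(g^{r/12})$. Hence $\Delta(g^{r/12})\ge cr^{-(d-1)/2}$.

Alternatively, let $a$ be the maximum of $y^{(d-1)/2d}\Delta(g^{y/12})$ over $r\le y\le n$. The right side of (17) is then at most $Can^{1/2d}\le Ca\sqrt r$, so $a\ge c$. Choosing $r=\lceil12M\rceil$, we have proved the following.

**Theorem 1.** *There are constants $g_0,c,C>0$, depending only on $d$, with the following property. Let $T>0$ and $g=\max(T,\Gamma)\le g_0$. Let $1\le M\le cg^{-1/(10d)}$, and let $\Lambda$ have side at least $CM$. If $\nu=\omega+1/t=g^M$, then for the Hamiltonian (2),*

$$\chi_{\rm eq}-\bar\chi(\omega,t)\ \ge\ c\left[\frac{\ln(1/g)}{\ln(1/\nu)}\right]^{(d-1)/2}.\tag{18}$$

*Moreover, there is an $M'\in[M,CM^d]$ such that at $\nu=g^{M'}$,*

$$\chi_{\rm eq}-\bar\chi(\omega,t)\ \ge\ c\left[\frac{\ln(1/g)}{\ln(1/\nu)}\right]^{(d-1)/(2d)}.\tag{19}$$

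The constants do not depend on the volume or on the baths. They are also uniform as $T\to0$, so the quantum regime $T\ll\nu$ is included.

## 4 Aging after a quench

We now follow a finite departure from equilibrium at $T=0$. Every connected set $D\subset\Lambda$ may tunnel and give up its energy to the bath, at the rate

$$w_D(s)=\begin{cases}\Gamma_0e^{-\sigma|D|}\min(1,|\epsilon_D(s)|)^\alpha,&\epsilon_D(s)<0,\\0,&\epsilon_D(s)\ge0.\end{cases}\tag{20}$$

Here $\alpha\ge0$ describes the bath spectrum. We take $\sigma\ge2+\ln(2d)$, which corresponds to a weak transverse field.

Equation (20) is the definition of the kinetic model. It combines the tunnelling law of [6, 8] with the exact energies (3), so all overlaps and interactions between droplets are kept. For $\alpha=0$ it is a multi-spin dynamics of the type introduced in [11].

We measure time in units of $1/\Gamma_0$ and take $t$ large. The average $\mathbb E$ now includes the dynamics, and constants may depend on $d,\sigma,\alpha$. Define the remanence and the excess energy per spin by

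$$\mu(t)=\frac1{|\Lambda|}\mathbb E\sum_xs_x(t),\qquad \mathcal U(t)=\frac1{|\Lambda|}\mathbb E\left[U(s(t))-\min U\right].$$

At leading order in $\Gamma$, the $ac$ response of the aged configuration comes from single spins. Write $\epsilon_x=\epsilon_{\{x\}}(s(t))$. The spin at $x$ contributes $8\Gamma^2/[\epsilon_x(\epsilon_x^2-\omega^2)]$, so for $\omega>0$,

$$\chi''(\omega,t)=\frac{4\pi\Gamma^2}{\omega^2|\Lambda|}\,\mathbb E\sum_x{\rm sgn}(\epsilon_x)\,\delta(\omega-|\epsilon_x|).$$

We study the third moment of this leading-order spectrum, $\mathcal M(t)=\int_0^\infty\omega^3\chi''(\omega,t)\,d\omega$. The quantity $-2\mathcal M/\pi$ is the coefficient of $\omega^{-4}$ in the high-frequency expansion of $\chi'$. Apart from boundary bonds, $\sum_x\epsilon_x=-4U$. Thus, with $\mathcal M_{\rm eq}$ the ground-state value,

$$\mathcal M_{\rm eq}-\mathcal M(t)=16\pi\Gamma^2\,\mathcal U(t),\tag{21}$$

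up to a term that vanishes as $\Lambda$ grows.

**Upper bound on the energy.** Divide $\Lambda$ into blocks by cutting it at spacing $l$. Let $A$ be the set where $s$ differs from the ground state. Split $A$ into the connected components of its intersections with the blocks. There are at most $|\Lambda|$ pieces, each of size at most $l^d$.

By (3), the sum of $\epsilon_D$ over the pieces differs from $\epsilon_A=\min U-U(s)$ by at most $4\sum|J_e|$, summed over bonds between blocks. There are at most $d|\Lambda|/l$ such bonds. Keeping only the pieces with $\epsilon_D\le-1/l$, we find

$$-\dot{\mathcal U}\ge e^{-\sigma l^d}l^{-\alpha}\left(\mathcal U-\frac{4d+1}l\right).$$

Since $\mathcal U(0)\le4d$, the choice $l=\lfloor(\ln t/2\sigma)^{1/d}\rfloor$ gives, for any initial state,

$$\mathcal U(t)\le C(\ln t)^{-1/d}.\tag{22}$$

**Remanence costs energy.** For any configuration $s$ and any $b>0$,

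$$\lambda\sum_xs_x-b[U(s)-\min U]\le\ln\sum_{s'}e^{\lambda\sum_xs'_x-b[U(s')-\min U]}.$$

Average the right side over gauge transformations and use Jensen's inequality. Its mean is at most

$$\tfrac12\lambda^2|\Lambda|+\mathbb E\ln\sum_{s'}e^{-b[U(s')-\min U]}.$$

The last logarithm is minus the logarithm of the largest classical Gibbs weight at inverse temperature $b$. It is therefore at most the Gibbs entropy. The bond variables determine the configuration, and the entropy of one bond is at most $(1-\langle s_e\rangle_b^2)^{1/2}$. Gaussian integration by parts gives

$$b\,\mathbb E(1-\langle s_e\rangle_b^2)=\mathbb EJ_e\langle s_e\rangle_b\le1.$$

There are at most $2d|\Lambda|$ bonds, so $\lambda\mu-b\,\mathcal U\le\lambda^2/2+2d\,b^{-1/2}$. Taking $\lambda=\mu$ and optimizing in $b$ gives

$$|\mu(t)|\le C\,\mathcal U(t)^{1/6}.\tag{23}$$

**The field quench.** For the lower bound, we start from the ground state in a uniform longitudinal field $h$ and remove the field at time zero. Assume

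$$t^{-1/2}\le h\le(\ln t)^{-10(d+1)},\tag{24}$$

and put $M=\lceil(2d+2)\ln t\rceil$ and $\rho=\lceil t^2\rceil$.

After a random gauge transformation, the initial state minimizes $U_\xi(s)=U(s)-h\sum_y\xi_ys_y$, where the $\xi_y$ are independent uniform signs. The minimizer is almost surely unique. A site contributes $\mathbb E[\xi_xs_x(t)]$ to the remanence. We consider a site at distance more than $2\rho$ from the boundary and take it as the origin.

*Step 1: large and distant droplets can be omitted.* Give each droplet a Poisson clock of rate $e^{-\sigma|D|}$, with independent uniform marks to decide acceptance. At most $(2d\mathrm e)^k$ connected sets of size $k$ contain a given site. The clocks covering a site therefore have total rate at most 1. Those with $|D|>M$ have total rate at most $e^{-M}$.

Let $\tilde s$ use the same clocks, but only droplets with $|D|\le M$ contained in $B_\rho$. A clock with $|D|>M$ meeting $B_{\rho+1}$ rings before time $t$ with probability at most $C\rho^dte^{-M}\le C/t$.

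If none rings, a discrepancy at the origin traces back along a time-ordered chain of droplets of size at most $M$. Each overlaps or touches the next, and the chain leaves $B_\rho$. It has at least $j=\lceil\rho/M\rceil$ members. The expected number of chains of length $j$ is at most $[(2d+1)Mt]^j/j!\le1/t$. Hence

$$\mathbb P(\tilde s_0(t)\ne s_0(t))\le C/t.\tag{25}$$

*Step 2: there are no large avalanches.* A *cluster* is a connected component of the union of the droplets flipped so far in $\tilde s$. For a cluster $A$, apply to the initial state only the flips inside $A$, in order. The neighbours of $A$ have not moved, so each of these flips lowers $U$. All the resulting configurations are therefore $2h|A|$-low for $U_\xi$.

Suppose that some cluster reaches size $M_1=2dM^3$. When this first happens, one droplet has merged at most $(2d+1)M$ clusters, each smaller than $M_1$. The new cluster thus has $|A|\le CM^4$.

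Delete from the lattice every bond reversed at least once by the flips in $A$. Each site of $A$ then lies in a component of size at most $M$. There are at least $M_1/M$ such components. Each borders at least two deleted bonds, and each bond borders at most two components. So at least $2dM^2$ bonds were reversed.

One flip reverses at most $2dM$ bonds. At least $M$ flips must therefore each have reversed some bond for the first time. The initial state and the states just after $M$ of these flips form an $M$-ladder. Its height is at most $ChM^4$, and its bonds lie in a cube of radius $CM^4$ centred in $B_\rho$. By Lemma 1 and (24), the probability of this is at most

$$C\rho^d\,(ChM^{4d+4})^M\le C/t.\tag{26}$$

*Step 3: a large polarized droplet remains polarized.* Let $s^\pm$ be the initial states for $\xi_0=\pm1$, with all other variables fixed. Run the truncated processes $\tilde s^\pm$ from them with the same clocks.

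Let $D^*$ be the set where $s^+$ and $s^-$ differ. If it is nonempty, then $s_0^\pm=\pm1$ and $D^*$ is connected. Indeed, exchanging a component that avoids the origin would preserve the sum of the two minimal energies, contradicting uniqueness.

Exclude the event of Step 2 for both processes. Let $U^\circ$ be $U_\xi$ without the field at the origin. Also exclude a 2-ladder for $U^\circ$ of height $2h(M_1+1)$ on the bonds inside $B_{M_1}$. By Lemma 1, this last event has probability at most $Ch^2M^{6d+6}$.

The states $s^\pm$, together with the successive states of the cluster of the origin in both processes, now show at most two patterns on those bonds. Successive states of that cluster have strictly decreasing $U$, and hence distinct patterns. So in each process the cluster of the origin contains at most one flip.

Suppose that $D^*\ne\emptyset$ and that such a flip occurs, of a droplet $D'\ni0$. There are two cases.

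- *The patterns of $s^+$ and $s^-$ agree inside $B_{M_1}$.* Then $D'\subset D^*$ and $\epsilon_{D'}(s^+)=\epsilon_{D'}(s^-)<0$. Use $(s^+)^{D'}$ as a trial state for $\xi_0=-1$, and $(s^-)^{D'}$ for $\xi_0=+1$. The sum of the field energies is unchanged and the sum of the exchange energies decreases. This contradicts minimality.
- *The patterns differ.* The flip must take one pattern to the other. So $\partial D'$ and $\partial D^*$ agree inside $B_{M_1}$, and connectedness gives $D'=D^*$. In particular $|D^*|\le M$. Since $\epsilon_{D^*}(s^+)=-\epsilon_{D^*}(s^-)$, only one of the two processes can make this flip.

If $D^*=\emptyset$, the two processes coincide. Outside the excluded events we therefore have

$$\tfrac12\left[\tilde s_0^+(t)-\tilde s_0^-(t)\right]\ge\mathbf 1_{|D^*|>M}.$$

With (25), (26) and $1/t\le h^2$, this gives

$$\mathbb E[\xi_0s_0(t)]\ge\mathbb P(|D^*|>M)-Ch^2M^{6d+6}.\tag{27}$$

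*Step 4: large polarized droplets are frequent.* Define

$$Y=\min_{s_0=-1}U^\circ-\min_{s_0=1}U^\circ.$$

Almost surely $|Y|\ne2h$, and $D^*\ne\emptyset$ exactly when $|Y|<2h$.

Apply Lemma 2 with $r=M$ and $\Sigma=\partial B_r$. For $F$, take $U_\xi$ with the fields in $B$ removed, minimized over the spins outside $B$. The restrictions of $s^\pm$ to $B$ are $2hn$-low, and $2hn\le\eta$ by (24). Hence

$$\mathbb P(|D^*|>M)\ge q,\qquad q=\mathbb P(\text{good couplings and }|Y|<2h).$$

Rotate the shell from $\varphi=0$ to $\pi$, and then reverse the signs $\xi_y$ in $B_r$ one at a time. The combined operation is a gauge transformation, so it reverses $Y$. Each stage has the original law. Reversing one sign does not affect goodness, and changes $Y$ by at most $4h$.

On the event of Lemma 2 there are thus two possibilities. Either $|Y|<2h$ at the start or at one of the at most $n+1$ stages after the rotation, or $Y$ crosses the whole interval $[-2h,2h]$ during the rotation. Since $|\partial Y/\partial J_e|\le2$, the mean of $|\dot Y|$ given $J(\varphi)$ and $\xi$ is at most $2|\Sigma|^{1/2}$. Consequently,

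$$\frac12\le(n+2)q+\frac{2\pi|\Sigma|^{1/2}}{4h}\,q.$$

Since $hn\le1$, we get $q\ge chM^{-(d-1)/2}$. By (24), this dominates the error in (27).

Sites near the boundary contribute negligibly when $\Lambda$ is large. Combining the result with (21)–(23), and integrating over the range (24) for part (c), we obtain the following.

**Theorem 2.** *Consider the kinetics (20). For all sufficiently large $t$, and all $\Lambda$ sufficiently large depending on $t$, the following hold.*

*(a) After any quench,*

$$\mathcal U(t)\le C(\ln t)^{-1/d},\qquad|\mu(t)|\le C(\ln t)^{-1/(6d)}.$$

*(b) After a field quench satisfying (24),*

$$\mu(t)\ge ch(\ln t)^{-(d-1)/2},\qquad\mathcal U(t)\ge ch^6(\ln t)^{-3(d-1)}.$$

*(c) For the fixed ensemble of field quenches with $h$ uniform in $[0,1]$,*

$$c\,\Gamma^2(\ln t)^{-(73d+67)}\ \le\ \mathcal M_{\rm eq}-\mathcal M(t)\ \le\ C\,\Gamma^2(\ln t)^{-1/d}.\tag{28}$$

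## 5 Discussion and conclusion

Theorem 1 shows that logarithmically slow response is a property of the microscopic transverse Ising spin glass. Rearrangements of at least $M$ spins contribute at least a power of $1/M$ to the susceptibility, whereas rare regions account only for an exponentially small amount. The reason is gauge symmetry. A spin must reverse when the couplings on any surrounding shell are reversed, and along a typical rotation it can do so only by a large rearrangement.

The bound (19) has the form (1), with $\sigma$ of order $\ln(1/g)$ and $\theta=(d-1)/2$. Thus, if (1) holds up to constant factors throughout the window of Theorem 1, the Fisher–Huse inequality $\theta\le(d-1)/2$ follows. The transverse field enters the bound only through its logarithm, in line with the weak dependence found in [8].

Theorem 2 gives the continuing slow aging that the independent-droplet calculation of [8] did not produce. By (28), no power law in $t$ describes the long-time relaxation of the absorption spectrum in that ensemble. For a single weak field $h$, the remanence still exceeds $h^2$ at $\ln t=h^{-1/(10d+10)}$, and it is below $h^2$ once $\ln t\ge Ch^{-12d}$. The logarithm of the relaxation time therefore lies between two powers of $1/h$.

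These results have definite limits. Theorem 1 is a one-sided bound on a smoothed response. It holds in a window that grows without bound as $g\to0$, and its constants are far from experimental values. Theorem 2 has no upper limit on time, but it assumes the rates (20) and uses the absorption at leading order in $\Gamma$. Its exponents are not sharp. For the quench from high temperature envisaged in [8], we have proved only the upper bound on aging. A logarithmic lower bound for that protocol remains open.
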